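# Hawking-Like Radiation from a Cosmological Black Hole in Modified Gravity: The Received Temperature at Finite Cosmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tunneling methods assign a temperature to the apparent horizons of the cosmological black hole of Scalar-Tensor-Vector Gravity (STVG) and of its McVittie limit. We determine the temperature of the radiation that reaches an observer. We quantize a four-dimensional Dirac field on the exact time-dependent metric, with back-scattering, in any state that is regular at the horizon. For a black hole small compared with the Hubble radius, we prove that each emitted partial wave is thermal at finite cosmic time, with an error of order $(MH)^3|\ln MH|^3$. We obtain the temperature in closed form through second order in $MH$, for every value of the STVG parameter. It differs from the Kodama-Hayward temperature, the standard assignment for this spacetime. The leading cosmological term $-\dot H/2H$ of that assignment is cancelled by the loss of Kodama energy along the outgoing rays, and a new second-order term appears. For any mass admitting two apparent horizons, we also prove that the emissions from the two sides of the observer become exactly thermal at late times.

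## I. Introduction

Scalar-Tensor-Vector Gravity [1] modifies General Relativity (GR) through an enhanced gravitational coupling and a repulsive vector field, both controlled by a parameter $\alpha$. Pérez and Romero [2] found a solution describing a mass $M$ in a flat expanding universe with Hubble rate $H(t)$. Its metric has the charged McVittie form, and at $\alpha=0$ it is the McVittie solution of GR [3,4].

Stationary black hole and cosmological horizons radiate at temperatures fixed by their surface gravities [5,6]. The tunneling picture [7] has been widely used to extend this statement to evolving horizons. Saghafi and Nozari [8] applied it to the STVG solution. Their result for an apparent horizon of radius $R_{AH}$ can be written as

$$T_{SN}=\frac{H^2R_{AH}}{2\pi},\tag{1}$$

and they added a series of quantum corrections with undetermined coefficients.

For McVittie metrics the standard assignment is instead based on the Kodama-Hayward surface gravity [9,10],

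$$\kappa_K(R_{AH})=\frac{F'(R_{AH})}{2}-H^2R_{AH}-\frac{\dot H}{2H},\tag{2}$$

where $F$ is the static metric function. It was obtained by tunneling for scalars [11] and fermions [12], and it underlies the thermodynamics of Ref. [13]. Kong, Wang and Zhu [14] transport it to a finite radius with the Tolman factor of the Kodama vector. Elaçmaz and Heydarzade [15] also examine the variant without the last term, and caution that its thermodynamic identity does not establish a physical temperature. Kurpicz, Pinamonti and Verch [16] proved that the Kodama-Hayward temperature governs a scaling limit of Hadamard states on an outer trapping horizon. That theorem does not concern the radiation received at a distance.

Results on the received radiation are mainly of two kinds. The first gives late-time limits when the exterior is stationary [17–21]. The second gives an approximately thermal flux on evolving backgrounds from the peeling of null rays, in geometric optics and under an adiabatic condition [22]. Two other cosmological black hole models were treated in Ref. [23].

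What temperature does an observer outside the STVG black hole measure while the expansion rate is still changing? We answer this with Eqs. (18) and (35), which give the temperature and the spectrum with an error bound. The bound is small enough to exclude Eq. (1), Eq. (2), and Eq. (2) without its last term. To our knowledge both the formula and the finite-time theorem are new, also in GR. We take the peeling function from Ref. [22], and from Ref. [17] the idea that short-distance regularity at the horizon fixes the radiation.

Section II describes the geometry. Section III solves the ray problem exactly and extracts a temperature. Section IV proves that the quantum field is thermal at this temperature, and Section V concludes. The longer calculations are in the appendices. The speed of light, $G_N$, $\hbar$ and $k_B$ equal one, and $C,c$ denote positive constants that may change from line to line.

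## II. The Cosmological Black Hole and Its Kodama Observers

In terms of the areal radius $R$, the line element is [2]

$$ds^2=-\chi\,dt^2-\frac{2HR}{N}\,dt\,dR+\frac{dR^2}{N^2}+R^2d\Omega^2,\tag{3}$$

where $\alpha\ge0$ and

$$N^2=F=1-\frac{2M(1+\alpha)}{R}+\frac{M^2\alpha(1+\alpha)}{R^2},\qquad \chi=F-H^2R^2 .\tag{4}$$

The chart ends at the largest zero $R_s$ of $F$, which is a curvature singularity when $\dot H\neq0$. With $\beta=\sqrt{1+\alpha}$,

$$R_s=M\beta(1+\beta),\qquad \kappa_s\equiv\frac{F'(R_s)}2=\frac{1}{M\beta(1+\beta)^2}.\tag{5}$$

We assume that $H$ is smooth for $t\ge t_0$ and that, for some constant $K$,

$$\dot H\le0,\qquad H\ge H(t_0)/K>0,\qquad |\dot H|\le KH^2,\qquad|\ddot H|\le KH^3 .\tag{6}$$

Then $H\to H_\infty>0$, and $\dot H\to0$ because $\ddot H$ is bounded. The $\Lambda$CDM law used in Ref. [8], $H=H_\infty\coth(3H_\infty t/2)$, satisfies (6) for every $t_0>0$. We do not assume that $\dot H/H^2$ is small.

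The function $F/R^2$ has a single critical point $R_p$ in $R>R_s$, a maximum. We suppose that $H(t_0)^2$ lies below this maximum. Then $\chi$ has two simple zeros $R_-(t)<R_p<R_+(t)$, the apparent horizons. As $t\to\infty$, $R_-$ decreases to $r_->R_s$ and $R_+$ increases to $r_+$. These limits are the zeros of $\chi_\infty=F-H_\infty^2R^2$.

The Kodama vector is $\partial_t$. Our observer follows it at a fixed radius $R_0$ with $R_-(t_0)<R_0<R_+(t_0)$. We write $\chi_0(t)=\chi(t,R_0)$. The observer's proper time $\tau$ is counted from $t_0$, and $t_\tau$ is the corresponding cosmic time.

## III. Hawking-Like Radiation with Semiclassical Approximation

The tunneling integral has a pole at $\chi=0$, and for constant $H$ its residue gives the temperature $|\partial_R\chi|/4\pi$. Reference [8] writes $\chi=F\,(1-R^2/R_{AH}^2)$ with $R_{AH}^2=F(R)/H^2$, and then treats $R_{AH}$ as independent of $R$. This drops $F'$ from the residue and produces Eq. (1). Equation (2) restores that term, but it still uses only data at the horizon. In this section we follow the rays all the way to the observer.

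### A. Hamilton-Jacobi Method along Exact Rays

Outgoing and ingoing radial null rays obey

$$\frac{dR}{dt}=N(HR\pm N).\tag{7}$$

Label each outgoing ray by the proper time $u$ at which it crosses $R_0$. Then $S=-\omega u$ solves the massless Hamilton-Jacobi equation exactly, and $\omega$ is the measured energy.

Let $t(u,R)$ be the cosmic time along the ray, and put $\sigma=\partial_ut$. Differentiating $\partial_Rt=1/[N(N+HR)]$ with respect to $u$ and integrating gives

$$\sigma=\frac{e^{\Theta}}{\sqrt{\chi_0(t_u)}},\qquad \Theta(u,R)=\int_R^{R_0}\frac{\dot H\,r\,dr}{N(N+Hr)^2},\tag{8}$$

where the integral runs along the ray. The Kodama energy is $-\partial_tS=\omega/\sigma$, so it is not conserved. In the coordinates $(u,R)$ the metric is

$$ds^2=-\chi\sigma^2du^2-2\sigma\,du\,dR+R^2d\Omega^2 .\tag{9}$$

Subscripts on functions of $(u,R)$ denote partial derivatives in these coordinates.

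### B. Null Geodesic Method and the Exact Peeling Rates

Label each ingoing ray by the proper time $v$ at which it crosses $R_0$. By Eq. (9), its radius $R(u,v)$ solves $\partial_uR=-Y(u,R)$ with $R(v,v)=R_0$. Here (see Appendix A)

$$Y=\frac{\chi\sigma}2,\qquad Y_R=\sigma\kappa_K,\qquad \kappa_K=\frac{F'}2-H^2R-\frac{\dot HR}{2N}.\tag{10}$$

At $N=HR$ the function $\kappa_K$ reduces to Eq. (2). The metric becomes $-A\,du\,dv+R^2d\Omega^2$, with

$$A=2\sigma\,\partial_vR=\sigma\sqrt{\chi_0(t_v)}\,\exp\Big(-\int_v^uY_R\,du'\Big).\tag{11}$$

We work in $\mathcal D=\{u\ge0,\ v\ge0\}$ and also use $\tau=(u+v)/2$ and $x=(v-u)/2$. The observer is at $x=0$, where $A=1$. The black hole side is $x<0$.

The past boundary of $\mathcal D$ consists of the ingoing cone $v=0$ and the outgoing cone $u=0$. Their affine parameters $\lambda_-(u)$ and $\lambda_+(v)$ satisfy $\lambda_-'=A(u,0)$ and $\lambda_+'=A(0,v)$. The peeling rates [22] are $\kappa_\pm=-\lambda_\pm''/\lambda_\pm'$. If $\kappa_-$ were constant, $\partial S/\partial\lambda_-$ would have a pole of residue $\omega/\kappa_-$ at the end of the cone, and tunneling would give the temperature $\kappa_-/2\pi$.

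Appendix A shows that

$$\partial_u\partial_v\ln A=\tfrac12A\,\mathcal G,\qquad -\partial_u\ln A\big|_{x=0}=\partial_v\ln A\big|_{x=0}=a,\tag{12}$$

where

$$\mathcal G=H^2+\frac{\dot H}N-\frac{F''}2,\qquad a=\frac1{\sqrt{\chi_0}}\Big[\frac{F'}2-H^2R-\frac{\dot HRN}{\chi}\Big]_{R=R_0}.$$

These are the Gaussian curvature of the $(t,R)$ plane and the observer's acceleration. Integrating Eq. (12) along a ray, as one does with the two-dimensional trace anomaly [24], gives the exact formulas

$$\kappa_-(u)=a(u)+\frac12\int_0^uA\,\mathcal G\,dv=a(u)+\int_{R(u,0)}^{R_0}\sigma\,\mathcal G\,dR,\tag{13}$$

$$\kappa_+(v)=-a(v)+\frac12\int_0^vA\,\mathcal G\,du .\tag{14}$$

### C. The Temperature at Late and at Finite Cosmic Time

Appendix B proves that throughout $\mathcal D$

$$r_-\le R\le r_+,\qquad A\le Ce^{-c|x|}.\tag{15}$$

Both cones therefore have finite affine length. They end on the black hole horizon and on the cosmological event horizon, respectively.

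The same appendix shows that, as $\tau\to\infty$ at fixed $x$, the functions $R$, $A$ and $\mathcal G$ tend to their values for $H\equiv H_\infty$. In that static case $\mathcal G=-\chi_\infty''/2$. Dominated convergence in Eqs. (13) and (14) then gives

$$\frac{\kappa_\pm}{2\pi}\longrightarrow T_\pm=\frac{|F'(r_\pm)-2H_\infty^2r_\pm|}{4\pi\sqrt{\chi_\infty(R_0)}} .\tag{16}$$

These are the familiar temperatures of the limiting static metric.

For finite times put $\epsilon=MH(t_0)$ and $L=\ln(1/\epsilon)$. We take $\epsilon$ small with $\alpha$, $K$ and $R_0/M$ fixed, and constants may depend on these three numbers. Appendix C expands Eq. (13). Uniformly for $u\ge M/2\epsilon$,

$$\kappa_-(u)=2\pi T(t_u)+O(\epsilon^3L/M),\tag{17}$$

where

$$\boxed{\,T(t)=\frac{\kappa_s}{2\pi\sqrt{\chi_0(t)}}\Big[1+\tfrac12\beta^2(1+\beta)^3(\beta-5)\,M^2H^2+\dot H\,\mathcal I(R_0)\Big].}\tag{18}$$

The function $\mathcal I$ is a primitive of $R/N^3$. With $R=M\beta(\beta+\cosh\eta)$ and $\eta>0$,

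$$\frac{\mathcal I}{M^2\beta^2}=\frac{\sinh2\eta}4+4\beta\sinh\eta+\Big(6\beta^2+\frac32\Big)\eta-\frac{(\beta^4+6\beta^2+1)\cosh\eta+4\beta(\beta^2+1)}{\sinh\eta}.\tag{19}$$

At $H=0$ we recover the redshifted temperature of the static STVG black hole [25]. At $\alpha=0$ the bracket in Eq. (18) becomes the McVittie result

$$1-16M^2H^2+\dot H\Big[\frac{R_0^2+5MR_0-30M^2}{2N(R_0)}+15M^2\operatorname{artanh}N(R_0)\Big].$$

Equation (18) has no term of first order in $MH$, whereas Eq. (2) has one. To see why, change variables in Eq. (8) by $dr=2N\,dN/F'$. The integral is dominated by $N\sim HR_s$, and at $R_-$

$$e^{\Theta}=1+\frac{\dot H}{2\kappa_sH}+O(\epsilon^2L),\qquad \frac{\kappa_K}{\kappa_s}=1-\frac{\dot H}{2\kappa_sH}+O(\epsilon^2).\tag{20}$$

The Kodama energy of an escaping quantum is multiplied by $e^\Theta$, and this cancels the first-order term in $\kappa_K$. The Tolman prescription omits this factor. A similar factor is known for static black holes surrounded by matter [26].

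So far $T$ is a property of rays. We now prove that it is the temperature of the quantum radiation.

## IV. Hawking-Like Radiation Beyond the Semiclassical Approximation

### A. The Field Emitted from Each Side

Consider a Dirac field of mass $m\ge0$ coupled only to the metric. Multiply the spinor by $RA^{1/4}$, which removes the spin connection terms in the $(\tau,x)$ directions, and expand in spinor harmonics [27]. Each partial wave $k=\pm1,\pm2,\dots$ obeys exactly

$$(\partial_\tau+\partial_x)\psi_1=-iZ\psi_2,\qquad(\partial_\tau-\partial_x)\psi_2=-i\bar Z\psi_1,\qquad Z=\sqrt A\,\Big(m+\frac{ik}R\Big).\tag{21}$$

In integrated form this is a Volterra system. Its solution in $\mathcal D$ is uniquely fixed by the cone data $\zeta_-(u)=\psi_1|_{v=0}$ and $\zeta_+(v)=\psi_2|_{u=0}$. The Dirac current through the cones is $\int|\zeta_-|^2du+\int|\zeta_+|^2dv$. The smeared fields $\zeta(g)=\int\bar g\zeta$ therefore obey $\{\zeta(g),\zeta(g)^\dagger\}=\|g\|^2$ on $L^2(\mathbb R_+)\oplus L^2(\mathbb R_+)$.

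Extend $Z$ and $\zeta_\pm$ by zero outside their domains. By Eq. (15), $|Z|\le w(x)\equiv Ce^{-c|x|}$. We read Eq. (21) as an evolution in $x$ for $\Psi=(\psi_1,\psi_2)\in L^2(\mathbb R_\tau)^2$:

$$\partial_x\Psi=-J\partial_\tau\Psi+V\Psi,\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad V=\begin{pmatrix}0&-iZ\\i\bar Z&0\end{pmatrix}.\tag{22}$$

Then $\Phi=e^{xJ\partial_\tau}\Psi$ solves $\partial_x\Phi=\tilde V\Phi$, where $\tilde V=e^{xJ\partial_\tau}Ve^{-xJ\partial_\tau}$. This operator is self-adjoint, anticommutes with $J$, and has norm at most $w(x)$. Also $\Phi_1(-\infty)=\zeta_-$.

The Dyson series converges in norm. It defines an invertible transfer operator $\mathsf M$ from $x=-\infty$ to $x=0$, with

$$\mathsf M^*J\mathsf M=\mathsf MJ\mathsf M^*=J,\qquad\|\mathsf M\|\le e^W,\qquad W=\int_{-\infty}^0w\,dx .\tag{23}$$

This is an operator version of the transfer-matrix bounds of one-dimensional scattering [28].

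Equation (23) gives $\mathsf M_{11}^*\mathsf M_{11}=1+\mathsf M_{21}^*\mathsf M_{21}$ and $\mathsf M_{11}\mathsf M_{11}^*=1+\mathsf M_{12}\mathsf M_{12}^*$. Hence $\mathsf M_{11}$ is invertible and $\|\mathsf M_{11}^{-1}\|\le1$. Define

$$\mathcal T_-=(\mathsf M_{11}^*)^{-1},\qquad\mathcal R_-=\mathcal T_-\mathsf M_{21}^* .$$

Then $\mathcal T_-\mathcal T_-^*+\mathcal R_-\mathcal R_-^*=1$, so $\|\mathcal R_-\|^2\le1-e^{-2W}$.

Let $\psi_{\rm out}$ and $\psi_{\rm in}$ be the values of $\psi_1$ and $\psi_2$ at $x=0$. The first row of $\mathsf M^{-1}=J\mathsf M^*J$ gives the first relation below, and the mirror construction for $x>0$ gives the second:

$$\psi_{\rm out}=\mathcal T_-\zeta_-+\mathcal R_-\psi_{\rm in},\qquad\psi_{\rm in}=\mathcal T_+\zeta_++\mathcal R_+\psi_{\rm out}.\tag{24}$$

Since $\|\mathcal R_\pm\|<1$, a Neumann series solves this system as $(\psi_{\rm out},\psi_{\rm in})=\mathsf S(\zeta_-,\zeta_+)$ with $\mathsf S$ bounded. Evolving these values in $x$ gives a solution with the prescribed cone data, which is therefore the solution.

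As for any radiating body, the emission is what comes out minus the reflection of what went in:

$$e_-=\psi_{\rm out}-\mathcal R_-\psi_{\rm in}=\mathcal T_-\zeta_-,\qquad e_+=\psi_{\rm in}-\mathcal R_+\psi_{\rm out}=\mathcal T_+\zeta_+ .\tag{25}$$

The operators $\mathcal R_\pm$ are classical and do not depend on the state. Thus $e_\pm$ are built from the field on the observer's sphere alone.

### B. Regular States

Any state defines an operator $0\le\varrho\le1$ by $\langle\zeta(g)^\dagger\zeta(g)\rangle=(g,\varrho g)$. Every such operator occurs, so no temperature can be derived without a condition on the state.

On either cone, the vacuum of the affine parameter has the kernel

$$\varrho^0(u,u')=\frac{i}{2\pi}\,\frac1{G(u,u')+i0},\qquad G=\frac{\lambda(u)-\lambda(u')}{\sqrt{\lambda'(u)\lambda'(u')}}.\tag{26}$$

Let $1_s$ restrict to $u>s$ and $v>s$. We call a state *regular* if

$$\nu(s)=\big\|1_s\,(\varrho-\varrho_-^0\oplus\varrho_+^0)\,1_s\big\|\to0\qquad(s\to\infty).\tag{27}$$

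We write $\nu_-(s)$ for the same norm on the ingoing cone alone.

This is our form of the usual assumption that the state looks like the vacuum at short distances at the horizon [17,29]. Suppose that the difference in Eq. (27) has a kernel in the affine parameters that is bounded by $b$ near the ends of the cones. Then $\nu(s)$ is at most $b$ times the remaining affine length, which decays exponentially by Eq. (15).

The state need not be pure, Gaussian or spherically symmetric. We also never extend the metric across the black hole horizon, where its differentiability is a delicate question [30,31].

To compare $\varrho^0$ with a thermal state, write

$$G=\int_{u'}^u\exp\Big(\frac12\int_y^u\kappa-\frac12\int_{u'}^y\kappa\Big)dy .$$

For constant $\kappa=2\pi T$ this equals $G_T=\sinh[\pi T(u-u')]/\pi T$. With the convention $\hat f(\omega)=\int fe^{i\omega u}du$, the kernel (26) is then that of the Fourier multiplier $n_T=(e^{\omega/T}+1)^{-1}$.

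If $|\kappa-2\pi T|\le\delta$ between $u'$ and $u$, comparison of the integrands gives

$$|\ln(G/G_T)|\le\delta\,|u-u'|/2 .\tag{28}$$

The delta-function parts of the two kernels agree, and $|1/G-1/G_T|\le(e^{\delta|u-u'|/2}-1)/|G_T|$. Hence, for $\delta\le\pi T$,

$$|(\varrho^0-n_T)(u,u')|\le C\delta\,e^{-\pi T|u-u'|/4}.\tag{29}$$

### C. The Spectrum at Late Times

Fix the spacetime and a regular state, translate all operators in time by $s$, and let $s\to\infty$.

We have $Z(\tau+s,x)\to Z_\infty(x)$ pointwise, under the common bound $w$. By dominated convergence in the Dyson series, $\mathsf M$ and $\mathsf M^*$ converge strongly to their static counterparts. The inverses of $\mathsf M_{11}$ are uniformly bounded and the Neumann series converges uniformly. Hence $\mathcal T_\pm$, $\mathcal R_\pm$, $\mathsf S$ and their adjoints also converge strongly.

By Eqs. (16), (27) and (29), the matrix elements of the translated $\varrho$ between compactly supported functions tend to those of $n_{T_-}\oplus n_{T_+}$. Since $\|\varrho\|\le1$, this extends to all of $L^2$.

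Combining the two limits, for every $f\in L^2$ and $f_s(\tau)=f(\tau-s)$,

$$\lim_{s\to\infty}\langle e_\pm(f_s)^\dagger e_\pm(f_s)\rangle=\int\frac{d\omega}{2\pi}\,\frac{\Gamma_\pm(\omega)\,|\hat f|^2}{e^{\omega/T_\pm}+1}.\tag{30}$$

Here $\Gamma_\pm$ is the transmission probability of the static barrier between $r_\pm$ and $R_0$. The covariance of the total field on the observer's sphere tends likewise to $\mathsf S_\infty(n_{T_-}\oplus n_{T_+})\mathsf S_\infty^*$. No smallness of $MH$ was used.

### D. The Spectrum at Finite Cosmic Time

Now take $\epsilon$ small and use units $M=1$. Fix a Schwartz function $f$ and any observation time $s\ge1/\epsilon=1/H(t_0)$. Constants may also depend on $k$, on a bound for $mM$, and on Schwartz seminorms of $f$. They do not depend on $\epsilon$, on $s$ or on the state.

Appendix B shows that on the black hole side $w$ can be chosen independently of $\epsilon$, and that in this part of $\mathcal D$

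$$|\partial_\tau Z|\le C\epsilon^3(1+|x|)\min\{1,\ e^{-c|x|}/\epsilon\}.\tag{31}$$

We compare the exact evolution with that of the frozen barrier $Z_*(x)=Z(s,x)$.

The frozen transfer operator from $-\infty$ to $x$ is a matrix Fourier multiplier $\mathsf m(x,\omega)$. Its Dyson series contains $\omega$ only through factors $e^{\pm2i\omega x_j}$. Since $w$ decays exponentially, $\mathsf m$ is analytic and uniformly bounded in a strip about the real $\omega$ axis. For real $\omega$, Eq. (23) gives

$$\Gamma(\omega)\equiv|\mathsf m_{11}(0,\omega)|^{-2}\in[e^{-2W},1].$$

Thus $\mathsf m$ and $1/\mathsf m_{11}(0,\omega)$ have uniformly bounded derivatives of each order on the real axis.

Put $g_*=\mathsf M_{*11}^{-1}f_s$, and let $\Psi_*$ be the frozen solution with $\Phi(-\infty)=(g_*,0)$. Plancherel's theorem gives, for $n\le3$,

$$\big\||u-s|^ng_*\big\|\le C,\qquad\big\||\tau-s|^n\Psi_*(\cdot,x)\big\|\le C(1+|x|)^n .\tag{32}$$

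The exact emitted field is $e_-(f_s)=\zeta_-(g)$ with $g=\mathsf M_{11}^{-1}f_s$. Since $g-g_*=\mathsf M_{11}^{-1}(\mathsf M_{*11}-\mathsf M_{11})g_*$, Duhamel's formula gives

$$\|g-g_*\|\le e^W\int_{-\infty}^0\big\|\,|Z-Z_*|\,\Psi_*(\cdot,x)\big\|\,dx .$$

We split the integrand into two regions.

- Where $|x|\le s/2\le\tau$, the segment from $(s,x)$ to $(\tau,x)$ lies in $\mathcal D$. By Eqs. (31) and (32), this region contributes at most $C\epsilon^3\int(1+|x|)^2\min\{1,e^{-c|x|}/\epsilon\}\,dx\le C\epsilon^3L^3$.
- Elsewhere $|x|+|\tau-s|\ge s/2$, so $|Z-Z_*|\le16\,w\,(|x|+|\tau-s|)^3/s^3$. By Eq. (32), this region contributes at most $Cs^{-3}\le C\epsilon^3$.

Cutting $g_*$ off below $u=s/2$ also costs at most $Cs^{-3}$. With $h=1_{s/2}\,g_*$ we therefore have

$$\|g-h\|+\|g_*-h\|\le C\epsilon^3L^3 .\tag{33}$$

It remains to evaluate the state on $h$. Replacing $\varrho$ by $\varrho^0_-$ costs at most $C\nu_-(s/2)$.

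Put $T=T(t_s)$. By Eqs. (6) and (18), $T(t)$ varies by $O(\epsilon^2)$ in total and $\dot T=O(\epsilon^3)$. For $u,u'\ge s/2$, Eq. (17) then allows us to use Eq. (29) with

$$\delta\le C\min\big\{\epsilon^2,\ \epsilon^3L\,(1+|u-s|)(1+|u'-s|)\big\}.\tag{34}$$

Young's inequality and Eq. (32) give $|(h,(\varrho_-^0-n_T)h)|\le C\epsilon^3L$. By Eq. (33), $(g,\varrho g)$ thus equals $(g_*,n_Tg_*)$ up to the errors collected so far. The anticommutator of $e_-(f_s)$ with its adjoint is $\|1_0\,g\|^2=\|g_*\|^2+O(\epsilon^3L^3)$. Finally $|\hat g_*|^2=\Gamma|\hat f|^2$. We have proved our main result.

**Theorem.** *Assume (6), and let $\epsilon=MH(t_0)$ be sufficiently small. For every state and every $s\ge1/H(t_0)$, each partial wave emitted from the black hole side satisfies*

$$\boxed{\begin{aligned}\langle e_-(f_s)^\dagger e_-(f_s)\rangle&=\int\frac{d\omega}{2\pi}\frac{\Gamma(\omega)|\hat f|^2}{e^{\omega/T}+1}+\mathcal E_1,\\ \langle e_-(f_s)\,e_-(f_s)^\dagger\rangle&=\int\frac{d\omega}{2\pi}\frac{\Gamma(\omega)|\hat f|^2}{e^{-\omega/T}+1}+\mathcal E_2,\end{aligned}}\tag{35}$$

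*where $T=T(t_s)$ is given by Eq. (18) and $|\mathcal E_{1,2}|\le C\,[\epsilon^3L^3+\nu_-(s/2)]$.*

For a state with a kernel bound $b$ on $u>s/2$, the last term is at most $Cb\,e^{-c/\epsilon}$. It is negligible even if $b$ grows like a power of $1/\epsilon$. Nothing is assumed here about the radiation arriving from the cosmological side.

A different greybody factor cannot compensate for a different temperature. Let $T'$ lie within a factor of two of $T$. Choose a nonzero $\hat p\in C_c^\infty(0,\infty)$ and put $\hat f=e^{\omega/2T'}\hat p$. If the emission were thermal at $T'$, with any greybody factor, then $\langle e_-(f_s)^\dagger e_-(f_s)\rangle-\langle e_-(p_s)e_-(p_s)^\dagger\rangle$ would vanish. By Eq. (35), up to the stated errors, its modulus is

$$\Big|\int\frac{d\omega}{2\pi}\,\Gamma|\hat p|^2\,\frac{e^{\omega/T'}-e^{\omega/T}}{e^{\omega/T}+1}\Big|\ge c\,|T-T'|,\tag{36}$$

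because $\Gamma\ge e^{-2W}$. For the states just described, the temperature is therefore fixed to relative accuracy $\epsilon^3L^3$. This resolves both second-order terms in Eq. (18).

### E. The Massless Scalar Field in the $(t,R)$ Sector

Reference [8] goes beyond the semiclassical approximation with a massless scalar restricted to the $(t,R)$ sector. In our coordinates its equation is $\partial_u\partial_v\phi=0$. The current $j=\partial_u\phi$ travels unchanged from the ingoing cone to the observer.

In the affine vacuum, the two-point function of $j$ is $-(4\pi)^{-1}\partial_u\partial_{u'}\ln[\lambda_-(u)-\lambda_-(u')-i0]$. It differs from the thermal one by $-(4\pi)^{-1}\partial_u\partial_{u'}\ln(G/G_T)$. For $f\in C_c^\infty$ we integrate by parts and apply Eqs. (28) and (34). The result is

$$\langle j(f_s)^\dagger j(f_s)\rangle=\int\frac{d\omega}{4\pi}\frac{\omega\,|\hat f|^2}{e^{\omega/T}-1}+O(\epsilon^3L).\tag{37}$$

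A remainder in $\langle\partial_\lambda\phi\,\partial_{\lambda'}\phi\rangle$ bounded by $b$ adds $O(b\,e^{-c/\epsilon})$. This model therefore has a Planck spectrum at the same temperature (18), with no undetermined coefficients.

## V. Summary and Conclusions

We have derived the radiation of the STVG cosmological black hole from the quantum field equation on the exact metric. At late times the emissions from both sides become thermal at the temperatures (16). At finite times a small black hole emits thermally at the temperature (18), with the error bound in Eq. (35).

The table compares earlier horizon temperatures with the received one. Each has been divided by the Tolman factor $\sqrt{\chi_0}$.

| Temperature assigned to $R_-$ | Ratio to Eq. (18), leading terms |
|---|---|
| Eq. (1), Ref. [8] | $H^2R_s/\kappa_s$ |
| Kodama-Hayward, Eq. (2), Refs. [11–14] | $1-\dot H/(2\kappa_sH)$ |
| Eq. (2) without its last term | $1-\dot H\,\mathcal I(R_0)$ |

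In a $\Lambda$CDM universe with matter fraction $\Omega_m(t)$ and $\alpha=0$, the Kodama-Hayward formula predicts a relative cosmological correction $3\Omega_mMH$. The received correction is of order $(MH)^2$. This does not conflict with statements made at the horizon itself, such as Ref. [16], because the cancellation (20) occurs during propagation. For astrophysical black holes all these corrections are extremely small. Their significance is that they decide which temperature belongs to the radiation.

The background is fixed, so we say nothing about back-reaction or the information problem. Regularity of the state at the horizon is a hypothesis, as in other derivations of the Hawking effect. The finite-time constants are not uniform in the angular momentum or in $R_0/M$. The four-dimensional proof covers Dirac fields, and scalars were treated only in the $(t,R)$ sector.

## Appendix A: Derivation of Equations (10) and (12)

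Put $P=N+HR$ and $q=(\ln\sigma)_R=-\dot HR/(NP^2)$. On functions of $(t,R)$, the radial derivative at fixed $u$ is $D=\partial_R+(NP)^{-1}\partial_t$, and the $u$ derivative at fixed $R$ is $\sigma\partial_t$. Since $\chi=P(N-HR)$,

$$\frac{2Y_R}\sigma=D\chi+q\chi=F'-2H^2R-\frac{\dot HR}{NP}\,(2HR+N-HR)=2\kappa_K .$$

This proves Eq. (10).

Let $\kappa=-\partial_u\ln A$ at fixed $v$. By Eq. (11),

$$\kappa=Y_R+Yq-(\ln\sigma)_u=\sigma E-(\ln\sigma)_u,\qquad E=\frac{F'}2-H^2R-\frac{\dot HR}P .$$

Hence $D\kappa=\sigma(DE+qE-\partial_tq)$, where

$$DE=\frac{F''}2-H^2-\frac{\dot H}P+\frac{\dot HR(N'+H)}{P^2}-\frac{2H\dot HR}{NP}-\frac{\ddot HR}{NP^2}+\frac{\dot H^2R^2}{NP^3},$$

$$qE=-\frac{\dot HR\,(NN'-H^2R)}{NP^2}+\frac{\dot H^2R^2}{NP^3},\qquad-\partial_tq=\frac{\ddot HR}{NP^2}-\frac{2\dot H^2R^2}{NP^3}.$$

The terms in $\ddot H$, $\dot H^2$ and $N'$ cancel. The remaining coefficient of $\dot H$ is $(-NP-2HRP+HRP)/(NP^2)=-1/N$. So $D\kappa=-\sigma\mathcal G$. Multiplying by $\partial_vR=A/2\sigma$ gives the first identity in Eq. (12).

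At $R_0$ we have $\sigma=\chi_0^{-1/2}$, so $\kappa=\sigma(E-H\dot HR^2/\chi)=a$. Since $A=1$ on $x=0$, also $\partial_v\ln A=-\partial_u\ln A$ there.

## Appendix B: Estimates along the null rays

**Black hole side.** Along an ingoing ray, $y=N-HR$ obeys $\dot y=-\dot HR-N(N'-H)y$. Since $\dot H\le0$ and $y>0$ at $R_0$, $y$ stays positive. So $\chi>0$ along the ray, and $R$ decreases while remaining above $r_-$. Outgoing rays cross $[r_-,r_+]$ in bounded time, and $\sigma$ is bounded above and away from zero there.

The inequalities $\chi>0$ and $\dot H\le0$ give

$$\kappa_K\ge\frac{F'}2-\frac FR=\frac{R^2}2\Big(\frac F{R^2}\Big)' .$$

Choose $R_1$ with $R_-(t_0)<R_1<\min(R_0,R_p)$. Then $Y_R\ge c$ along the ray for $R\le R_1$. On $[R_1,R_0]$ we have $Y\ge c$, so the ray spends a bounded interval of $u$ there. Equation (11) now gives Eq. (15) for $x\le0$.

**Cosmological side.** We have $Y(u,R_0)>0\ge Y(u,r_+)$. An ingoing ray traced backward from $R_0$ therefore stays in $[R_0,r_+]$.

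As $u\to\infty$, the functions $\sigma$, $Y$, $Y_R$ and $\mathcal G$ converge uniformly on $[r_-,r_+]$ to their static values, and $\chi_\infty'(r_+)<0$. Hence there are $R_2<r_+$ and $u_2$ such that, for $u\ge u_2$, $Y_R\le-c$ on $[R_2,r_+]$ and $Y\ge c$ on $[R_0,R_2]$. So $Y_R\le-c$ along the ray except on a set of $u$ of bounded length. This gives Eq. (15) for $x\ge0$.

The same uniform convergence, with continuous dependence for $\partial_uR=-Y$ and Eq. (11), gives the convergence of $R$, $A$ and $\mathcal G$ at fixed $x$.

**Small $\epsilon$.** Take $M=1$ and $x\le0$. Here $N>HR\ge c\epsilon$. Since $F'\ge c$ on $[R_s,R_0]$, $dR$ is comparable to $N\,dN$. Therefore

$$\int_R^{R_0}\frac{dr}{N^p}\le\begin{cases}C,&p=1,\\ CL,&p=2,\\ CN^{2-p},&p>2.\end{cases}\tag{B1}$$

It follows that $|\Theta|\le C\epsilon^2/N\le C\epsilon$. So $\sigma$ is bounded above and below, and $Y_R\ge c$ on the whole range. Equation (15) therefore holds uniformly in $\epsilon$.

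Differentiating Eqs. (8) and (10), and using (6), (B1), $0<\chi\le N^2$ and $N\ge c\epsilon$, we find

$$|(\ln\sigma)_u|+|Y_{Ru}|\le\frac{C\epsilon^3}N,\qquad|(\ln\sigma)_R|+|Y_{RR}|\le\frac CN,\qquad|Y_u|\le C\epsilon^3 .\tag{B2}$$

The function $\xi=\partial_\tau R=\partial_vR-Y$ vanishes at $x=0$ and solves $\partial_u\xi=-Y_R\xi-Y_u$ along ingoing rays. Since $Y_R\ge c$,

$$|\xi|\le C\epsilon^3,\qquad A=2\sigma(Y+\xi)\le CN^2 .\tag{B3}$$

Applying $\partial_\tau=\partial_u+\partial_v$ to Eq. (11) gives

$$\partial_\tau\ln A=(\ln\sigma)_u+\xi(\ln\sigma)_R+\tfrac12\partial_v\ln\chi_0(t_v)-\int_v^u(Y_{Ru}+\xi Y_{RR})\,du' .$$

Since $N$ decreases along the ray, this is at most $C\epsilon^3(1+|x|)/N$ in modulus. Equations (15) and (B3) give $\sqrt A/N\le C\min\{1,e^{-c|x|}/\epsilon\}$. Inserting these bounds in $\partial_\tau Z=\frac12Z\,\partial_\tau\ln A-ik\sqrt A\,\xi/R^2$ proves Eq. (31).

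## Appendix C: Derivation of the temperature in Equation (18)

Take $M=1$ and $u\ge1/2\epsilon$, and put $R_\gamma=R(u,0)$. In this appendix $H$ and $\dot H$ denote their values at $t_u$. By (B1), the outgoing ray needs a time at most $CL$ to travel from $R_\gamma$ to $R_0$. So $H^2$ and $\dot H$ change by $O(\epsilon^3L)$ along it.

At $R_\gamma$, Eqs. (15) and (B3) give $Y=A/2\sigma-\xi=O(\epsilon^3)$. Hence $F(R_\gamma)=H^2R_\gamma^2+O(\epsilon^3L)$, and

$$R_\gamma=R_s+\frac{H^2R_s^2}{2\kappa_s}+O(\epsilon^3L).\tag{C1}$$

Let $I(R)=\int_R^{R_0}r\,dr/N^3$, so that $I\le C/N$. We have $|N^{-1}P^{-2}-N^{-3}|\le C\epsilon/N^4$ and $\Theta^2\le C\epsilon^4/N^2$. With (B1) this gives

$$e^\Theta\mathcal G=-\frac{F''}2+H^2+\dot H\Big(\frac1N-\frac{IF''}2\Big)+O\Big(\frac{\epsilon^3L}N+\frac{\epsilon^3}{N^2}\Big).$$

Insert this in Eq. (13). The remainder integrates to $O(\epsilon^3L)$. In the $\dot H$ term, moving the lower limit to $R_s$ costs $O(\epsilon^3)$. Thus

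$$\sqrt{\chi_0}\,\kappa_-=\frac{F'(R_\gamma)}2-H^2R_\gamma+\dot H\,\mathcal J+O(\epsilon^3L),\tag{C2}$$

$$\mathcal J=-\frac{R_0}{N(R_0)}+\int_{R_s}^{R_0}\Big(\frac1N-\frac{IF''}2\Big)dR .$$

Exchanging the order of integration gives

$$\int_{R_s}^{R_0}\frac{IF''}2\,dR=\int_{R_s}^{R_0}\frac r{N^3}\Big(\frac{F'}2-\kappa_s\Big)dr .$$

Also $(r/N)'=1/N-rF'/2N^3$. Therefore

$$\mathcal J=\kappa_s\mathcal I(R_0)-\lim_{r\to R_s}\Big[\frac rN+\kappa_s\mathcal I(r)\Big]$$

for any primitive $\mathcal I$ of $R/N^3$.

In the variable $\eta$ we have $N=M\beta\sinh\eta/R$ and $R\,dR/N^3=M^2\beta^2(\beta+\cosh\eta)^4\,d\eta/\sinh^2\eta$. Equation (19) is the primitive that is odd in $\eta$. For this choice the bracket is an odd meromorphic function of $\eta$ with a finite limit at zero, so the limit vanishes. Hence $\mathcal J=\kappa_s\mathcal I(R_0)$.

Finally, $F''(R_s)=2/R_s^2-8\kappa_s/R_s$ and Eq. (C1) give

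$$\frac{F'(R_\gamma)}2-H^2R_\gamma=\kappa_s+H^2\Big(\frac1{2\kappa_s}-3R_s\Big)+O(\epsilon^3L).$$

Substituting this and Eq. (5) in Eq. (C2) yields Eqs. (17) and (18).
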